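\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\io}{\int_\Omega}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\allowdisplaybreaks

\title{The Jordan--Moore--Gibson--Thompson equation with large data:\\
well-posedness and the sharp singular limit\\ for vanishing relaxation time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Jordan--Moore--Gibson--Thompson equation for the acoustic velocity potential on a bounded domain, with the Kuznetsov or the Westervelt nonlinearity. We prove existence and uniqueness for all data in $H^2\times H^2\times H^1$. For small data, solutions are global and decay exponentially, uniformly in the relaxation time $\tau$. The main result concerns the limit $\tau\to0$ for data of arbitrary size for which the limiting equation is initially non-degenerate. On every compact subinterval of the lifespan of the limit, the solutions exist for small $\tau$ and converge strongly in the full energy norm. The error in the potential is of order exactly $\tau$ for every nonzero datum. These statements hold on the whole half-line if the limit is global and, in the Kuznetsov case, bounded. Finally, if the leading coefficient is initially negative somewhere, then uniform bounds generically fail, and under a sign condition solutions blow up in time $O(\tau\log(1/\tau))$.
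\end{abstract}

\section{Introduction}

Sound waves of large amplitude, such as those used in ultrasound therapy, imaging and cleaning, are classically described by the equation
\begin{equation}\label{classical}
\psi_{tt}-c^2\Delta\psi-\delta\Delta\psi_t=\left(\tfrac k2\psi_t^2+\sigma|\nabla\psi|^2\right)_t
\end{equation}
for the acoustic velocity potential $\psi$. Here $c$ is the speed of sound, $\delta$ is the diffusivity of sound, and $\psi_t$ is proportional to the acoustic pressure. The choice $\sigma=1$ gives the Kuznetsov equation \cite{Kuz}, and $\sigma=0$ gives the Westervelt equation \cite{Wes}. The coefficient of $\psi_{tt}$ is $1-k\psi_t$, and the equation has a parabolic character as long as this coefficient is positive. For global solutions with small data, see Refs.~\cite{MU,MW,BW}.

If the heat flux obeys the Maxwell--Cattaneo law with relaxation time $\tau>0$ instead of Fourier's law, one obtains the Jordan--Moore--Gibson--Thompson (JMGT) equation \cite{Jor},
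\begin{equation}\label{JMGT}
\tau\psi_{ttt}+\psi_{tt}-c^2\Delta\psi-b\Delta\psi_t=\left(\tfrac k2\psi_t^2+\sigma|\nabla\psi|^2\right)_t,
\qquad b=\delta+\tau c^2 .
\end{equation}
Its linearization generates a group \cite{KLM,MMT}, so the type of the equation changes at $\tau=0$. For fixed $\tau$, small global solutions are constructed in Ref.~\cite{KLP} for the Westervelt-type equation in pressure form, and in Ref.~\cite{RS} for the Kuznetsov-type equation on $\R^3$ in Sobolev spaces of higher order. Large solutions of the pressure form can blow up \cite{NW}. Ref.~\cite{Ksurvey} is a recent survey.

Our starting point is the work of Kaltenbacher and Nikoli\'c \cite{KN}. On a fixed finite time interval, they construct solutions of \eqref{JMGT} for data that are small in $H^2\times H^2\times H^1$ if $\sigma=0$, and small in $H^3\times H^2\times H^1$ if $\sigma=1$. They prove weak-$\star$ convergence to a solution of \eqref{classical} as $\tau\to0$. Strong convergence in the energy norm is observed numerically there and left open, the obstacle being the term $\tau\psi_{ttt}$.

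For the Westervelt-type equation in pressure form, Bongarti, Charoenphon and Lasiecka \cite{BCL} prove uniform exponential decay, strong convergence on $[0,\infty)$, and the rate $\sqrt\tau$ on finite intervals for smoother data. Their data are small in a lower-order norm. Nikoli\'c \cite{Nik} obtains the rate $\tau$ for the same model in a weaker norm. That work also gives weak convergence for Kuznetsov--Blackstock nonlinearities and rates for those of Blackstock type. The rate $\tau$ is further known for the linear equation on $\R^d$ with suitable data \cite{CT}, and for spatial discretizations of the pressure form \cite{NikDG}. To our knowledge, all results on the limit in \eqref{JMGT} restrict the size of the data, and strong convergence in the energy norm of Ref.~\cite{KN} has remained open.

\section{Main results}

For $\tau\ge0$ we consider the problem
\begin{equation}\label{P}\tag{$P_\tau$}
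\begin{cases}
\tau\psi_{ttt}+(1-k\psi_t)\psi_{tt}=c^2\Delta\psi+b\Delta\psi_t+2\sigma\nabla\psi\cdot\nabla\psi_t&\text{in }\Omega\times(0,T),\\
\psi=0&\text{on }\partial\Omega\times(0,T),\\
(\psi,\psi_t,\psi_{tt})=(\psi_0,\psi_1,\psi_2)&\text{at }t=0,
\end{cases}
\end{equation}
where the condition on $\psi_{tt}$ is dropped if $\tau=0$. We make three contributions.

First, for both nonlinearities and $\tau>0$, problem \eqref{P} has a unique maximal solution $\psi^\tau$, with lifespan $T_\tau$, for all data in $H^2\times H^2\times H^1$ (Theorem~\ref{th:local}). For small data this solution is global and decays exponentially, uniformly in $\tau$ (Theorem~\ref{th:global}).

Second, we justify the singular limit without any smallness assumption. We require only that
\begin{equation}\label{ND}
1-k\psi_1>0\quad\text{on }\overline\Omega .
\end{equation}
Then $(P_0)$ has a maximal solution $\bar\psi$ with lifespan $T_0$. Our main result, Theorem~\ref{th:limit}, states that $\liminf_{\tau\to0}T_\tau\ge T_0$ and that, for every $T\in(0,T_0)$,
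\[
\psi^\tau\to\bar\psi\quad\text{strongly in }C^1([0,T];H^2)\cap H^2(0,T;H^1).
\]
Moreover, for every nonzero datum and small $\tau$,
\[
C^{-1}\tau\le\|\psi^\tau-\bar\psi\|_{C([0,T];H^2)}\le C\tau .
\]
No compatibility condition is imposed on $\psi_2$. If $T_0=\infty$, then $[0,T]$ may be replaced by $[0,\infty)$. For $\sigma\neq0$ this last statement assumes that $\bar\psi$ is bounded.

Third, condition \eqref{ND} is essentially necessary. If $1-k\psi_1$ is negative somewhere, uniform bounds fail for all $\psi_2$ outside a set of infinite codimension, and under a sign condition $T_\tau=O(\tau\log(1/\tau))$ (Theorem~\ref{th:sharp}).

Two devices make this possible. The gradient nonlinearity is absorbed into the principal part by the weight $e^{2\sigma\psi/b}$, in the spirit of the Cole--Hopf transformation \cite{Hopf}. In addition, the energy is written in terms of the whole left-hand side of the equation in \eqref{P}. The resulting estimate is linear in the highest norm, with coefficients that depend only on norms in which convergence is easy to prove. The overall scheme uses two familiar principles: continuation of solutions by means of an error estimate, as in Ref.~\cite{BY}, and the passage from weak to strong convergence through an energy identity, as in Ref.~\cite{Ball}.

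Section~\ref{sec:lin} treats a linear wave equation with drift, and Section~\ref{sec:local} the nonlinear problem for fixed $\tau$. The uniform estimates are derived in Section~\ref{sec:est} and applied to the limiting equation and to small data in Section~\ref{sec:global}. Section~\ref{sec:limit} is devoted to the singular limit, and Section~\ref{sec:sharp} to its breakdown.

\begin{remark}[On medium parameters]
The numbers $c,\delta>0$ and $k,\sigma\in\R$ are fixed and arbitrary. All constants may depend on them and on $\Omega$. Signs of $k$ and $\sigma$ matter only in Theorem~\ref{th:sharp}(ii).
\end{remark}

\subsection{Theoretical preliminaries and assumptions}
Throughout, $\Omega\subset\R^d$, $d\le3$, is a bounded domain with $C^2$ boundary.

\subsubsection{Notation}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2=L^2(\Omega)$, and $\|\cdot\|_4$ for the norm of $L^4$. The spaces
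\[
V=H_0^1(\Omega),\qquad W=W_0^{1,4}(\Omega),\qquad D=H^2(\Omega)\cap H_0^1(\Omega)
\]
are normed by $\|\nabla\cdot\|$, $\|\nabla\cdot\|_4$ and $\|\Delta\cdot\|$. We omit the time interval in expressions such as $CD=C([0,T];D)$ and $L^2V=L^2(0,T;V)$. The data always satisfy
\[
(\psi_0,\psi_1,\psi_2)\in D\times D\times V .
\]
The solution spaces are
\[
X_T=C^1D\cap C^2V\cap C^3L^2,\qquad \bar X_T=C^1D\cap H^2V .
\]
For $\tau>0$, a \emph{solution} on $[0,T]$ belongs to $X_T$. For $\tau=0$, it belongs to $\bar X_T$ and satisfies $1-k\psi_t>0$ on $\overline\Omega\times[0,T]$.

\subsubsection{Helpful inequalities}
The embedding $D\hookrightarrow W$ is compact, and $W\hookrightarrow C(\overline\Omega)$. We frequently use
\begin{align}
\|f\|_4&\le C\|f\|^{1/4}\|\nabla f\|^{3/4},&
\|\nabla(gf)\|&\le C\|g\|_{W^{1,4}}\|\nabla f\|&&(f\in V),\label{GN1}\\
\|\nabla f\|^2&\le\|f\|\|\Delta f\|,&
\|\nabla f\|_4&\le C\|\nabla f\|^{1/4}\|\Delta f\|^{3/4}&&(f\in D).\label{GN2}
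\end{align}

\section{Analysis of a linear wave equation with gradient drift}\label{sec:lin}

For $\varphi\in W$ we set
\[
L_\varphi u=b\Delta u+2\sigma\nabla\varphi\cdot\nabla u,\qquad w=e^{2\sigma\varphi/b}.
\]

\begin{lemma}\label{lem:ell}
The operator $L_\varphi:D\to L^2$ is an isomorphism, and
\begin{equation}\label{sym}
\io w\chi\, L_\varphi u=-b\io w\nabla u\cdot\nabla\chi\qquad(u\in D,\ \chi\in V).
\end{equation}
If $\|\nabla\varphi\|_4\le r$, then $C_r^{-1}\le w\le C_r$ and $\|\Delta u\|\le C_r\|L_\varphi u\|$.
\end{lemma}

\begin{proof}
The bounds on $w$ follow from $W\hookrightarrow C(\overline\Omega)$. Since $w\chi\in V$ and $b\nabla w=2\sigma w\nabla\varphi$, integration by parts gives \eqref{sym}. The choice $\chi=u$ yields $\|\nabla u\|\le C_r\|L_\varphi u\|$. By \eqref{GN2},
\[
b\|\Delta u\|\le\|L_\varphi u\|+C_r\|\nabla u\|^{1/4}\|\Delta u\|^{3/4},
\]
and Young's inequality gives the estimate. Thus $L_\varphi$ is injective. It is a compact perturbation of the isomorphism $b\Delta$, hence bijective.
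\end{proof}

The following identity underlies all our estimates of highest order.

\begin{lemma}\label{lem:id}
Let $\tau\ge0$, $\varphi\in C^1W$, $n\in H^1V$ and $f\in H^1L^2$. Suppose that $u\in CD\cap H^1V$, $\tau u\in C^1V$, and
\[
(\tau u_t+n)_t=q:=L_\varphi u+f .
\]
Then $E=\frac12\io w(q^2+\tau b|\nabla u_t|^2)$ is absolutely continuous, and
\begin{equation}\label{id}
E'+b\io w\nabla u_t\cdot\nabla n_t
=\frac\sigma b\io w\varphi_t(q^2+\tau b|\nabla u_t|^2)+\io wq\,(f_t+2\sigma\nabla\varphi_t\cdot\nabla u).
\end{equation}
\end{lemma}

\begin{proof}
Let $m=\tau u_t+n\in CV\cap C^1L^2$, and write $y^h(t)=(y(t+h)-y(t))/h$. Then
\[
m^h_t=L_\varphi u^h+F_h,\qquad F_h=f^h+2\sigma\nabla\varphi^h\cdot\nabla u(\cdot+h).
\]
We multiply by $wm^h=w(\tau u^h_t+n^h)$ and use \eqref{sym} and $w_t=\frac{2\sigma}b\varphi_tw$. With $Q_h=(m^h)^2+\tau b|\nabla u^h|^2$, this gives
\[
\frac12\ddt\io wQ_h+b\io w\nabla u^h\cdot\nabla n^h=\frac\sigma b\io w\varphi_tQ_h+\io wm^hF_h .
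\]
We integrate over $[0,t]$, $t<T$, and let $h\searrow0$. On this interval, $m^h\to q$ in $CL^2$ and $\tau u^h\to\tau u_t$ in $CV$. Also $(u^h,n^h)\to(u_t,n_t)$ in $L^2V$, and $F_h\to f_t+2\sigma\nabla\varphi_t\cdot\nabla u$ in $L^2L^2$. We obtain the integrated form of \eqref{id}, which extends to $t=T$ by continuity.
\end{proof}

For existence we use a classical theorem of Kato; see Proposition~3.4 in Ref.~\cite{Kato} and Theorems~4.8 and~5.3 in Chapter~5 of Ref.~\cite{Pazy}.
\begin{quote}
Let $A(t)$, $t\in[0,T]$, be operators in a Banach space $Z$ with a common domain $Z_1$, such that $A(\cdot)y\in C^1([0,T];Z)$ for every $y\in Z_1$. Suppose that $A(t)$ generates a contraction semigroup for an equivalent norm $|\cdot|_t$, where $|y|_t\le e^{C|t-s|}|y|_s$. Then for $y_0\in Z_1$ and $F\in C^1([0,T];Z)$, the problem $y'=A(t)y+F$, $y(0)=y_0$, has a unique solution in $C([0,T];Z_1)\cap C^1([0,T];Z)$.
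\end{quote}

\begin{proposition}\label{prop:lin}
Let $\tau>0$, and let $\varphi\in C^1W$ satisfy $\|\nabla\varphi\|_4\le r$ and $\|\nabla\varphi_t\|_4\le M$ on $[0,T]$, where $MT\le1$. The following hold with $C=C(r,\tau)$.
\begin{itemize}
\item[(i)] For $f\in H^1L^2$ and $(u_0,u_1)\in D\times V$, the problem
\begin{equation}\label{lin}
\tau u_{tt}=L_\varphi u+f,\qquad (u,u_t)(0)=(u_0,u_1),
\end{equation}
has a unique solution $u\in CD\cap C^1V\cap C^2L^2$, and
\[
\|\Delta u\|+\|\nabla u_t\|+\|u_{tt}\|\le C\left(\|\Delta u_0\|+\|\nabla u_1\|+\|f(0)\|+\|f_t\|_{L^1L^2}\right).
\]
\item[(ii)] If a function $u$ in this class solves \eqref{lin} with $f\in CL^2$ and $u_0=u_1=0$, then $U=\int_0^tu$ satisfies
\[
\|\Delta U\|+\|\nabla U_t\|+\|U_{tt}\|\le C\|f\|_{L^1L^2}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
(i) We apply Lemma~\ref{lem:id} with $n=0$, so that $q=\tau u_{tt}$. By Lemma~\ref{lem:ell}, $\|\Delta u\|\le C(\sqrt E+\|f\|)$. Hence
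\[
E'\le CME+C\sqrt E\,(M\|f\|+\|f_t\|).
\]
Gronwall's inequality and $MT\le1$ give the estimate, and with it uniqueness.

For existence we take $Z=V\times L^2$, $Z_1=D\times V$, and
\[
A(t)(u,v)=(v,\tau^{-1}L_{\varphi(t)}u),\qquad |(u,v)|_t^2=\io w(t)\,(b|\nabla u|^2+\tau v^2).
\]
By Lemma~\ref{lem:ell}, $A(t)$ is bijective and skew-symmetric for this norm, hence skew-adjoint. The remaining hypotheses of Kato's theorem follow from $\varphi\in C^1W$. This settles the case $f\in C^1L^2$. The general case follows by density from the estimate.

(ii) Testing with $wu_t$ gives
\[
\frac12\ddt\io w(\tau u_t^2+b|\nabla u|^2)=\frac\sigma b\io w\varphi_t(\tau u_t^2+b|\nabla u|^2)+\io wfu_t,
\]
so $\|\nabla u\|+\|u_t\|\le C\|f\|_{L^1L^2}$. Integrating the equation in time, we find
\[
L_\varphi U=\tau u_t+\int_0^t(2\sigma\nabla\varphi_t\cdot\nabla U-f).
\]
Thus $\|\Delta U(t)\|\le C\|f\|_{L^1L^2}+CM\int_0^t\|\Delta U\|$, and Gronwall's inequality applies again.
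\end{proof}

\section{Well-posedness of the nonlinear equation for $\tau>0$}\label{sec:local}

\begin{theorem}\label{th:local}
Let $\tau>0$. For all data in $D\times D\times V$, problem \eqref{P} has a unique solution $\psi^\tau$ on a maximal interval $[0,T_\tau)$. If $T_\tau<\infty$, then
\[
\|\Delta\psi^\tau(t)\|+\|\Delta\psi^\tau_t(t)\|+\|\nabla\psi^\tau_{tt}(t)\|\to\infty\quad\text{as }t\nearrow T_\tau .
\]
\end{theorem}

\begin{proof}
Let the data have norm at most $r$. Let $B$ be the set of all $\varphi\in W^{1,\infty}D\cap W^{2,\infty}V\cap W^{3,\infty}L^2$ that attain the three initial values and satisfy
\[
\|\Delta\varphi_t\|+\|\nabla\varphi_{tt}\|+\|\varphi_{ttt}\|\le M\quad\text{a.e. in }(0,T).
\]
By weak-$\star$ compactness, $B$ is complete in the metric induced by
\[
N(\varphi)=\max_{[0,T]}\left(\|\Delta\varphi\|+\|\nabla\varphi_t\|+\|\varphi_{tt}\|\right).
\]
For $M\ge Cr$ it contains $\psi_0+\int_0^tu$, where $u_{tt}=\Delta u$ with data $(\psi_1,\psi_2)$. By \eqref{GN2}, $B\subset C^1W$.

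For $\varphi\in B$ we set $\mathcal T\varphi=\psi_0+\int_0^tu\in X_T$, where $u$ solves \eqref{lin} with data $(\psi_1,\psi_2)$ and
\[
f=f[\varphi]=c^2\Delta\varphi-(1-k\varphi_t)\varphi_{tt}.
\]
We have $\|\Delta\varphi\|\le r+MT$. So if $T$ is small in terms of $M$, Proposition~\ref{prop:lin} applies with a constant independent of $M$. Since $f_t=c^2\Delta\varphi_t-(1-k\varphi_t)\varphi_{ttt}+k\varphi_{tt}^2$, part (i) gives
\[
\|\Delta u\|+\|\nabla u_t\|+\|u_{tt}\|\le C(r,\tau)\left(1+T(M+M^2)\right).
\]
Thus $\mathcal T$ maps $B$ into itself if we first choose $M$ large and then $T$ small.

For $\varphi^1,\varphi^2\in B$, the difference $u^1-u^2$ solves \eqref{lin} with $\varphi=\varphi^1$, zero data, and source term
\[
f[\varphi^1]-f[\varphi^2]+2\sigma\nabla(\varphi^1-\varphi^2)\cdot\nabla u^2 .
\]
Its $L^2$ norm is at most $C(1+M)N(\varphi^1-\varphi^2)$. By part (ii), $\mathcal T$ is a contraction for small $T$. The fixed point lies in $X_T$ and solves \eqref{P}.

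Any two solutions are fixed points in $B$ for large $M$ and small $T$, which gives local, and hence global, uniqueness. The blow-up criterion holds because $T$ depends only on $r$ and $\tau$.
\end{proof}

\section{Energy estimates uniform in $\tau$}\label{sec:est}

We fix an arbitrary $\bar\tau>0$. From now on, constants may depend on $\bar\tau$ but not on $\tau\in[0,\bar\tau]$. For a solution $\psi$ of \eqref{P} we write
\[
u=\psi_t,\qquad v=\psi_{tt},\qquad\alpha=1-ku,\qquad w=e^{2\sigma\psi/b},
\]
and we introduce the auxiliary states
\[
m=\tau v+u-\tfrac k2u^2,\qquad q=L_\psi u+c^2\Delta\psi,\qquad p=b\Delta\psi+\sigma|\nabla\psi|^2-m .
\]
The equation then takes either of the forms
\begin{equation}\label{sys}
m_t=\tau v_t+\alpha v=q,\qquad p_t=-c^2\Delta\psi .
\end{equation}
The energy, the dissipation and a lower-order norm are
\begin{gather*}
\cE=\|\Delta\psi\|^2+\|\Delta u\|^2+\tau\|\nabla v\|^2,\qquad
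\cD=\|\Delta\psi\|^2+\|\Delta u\|^2+\|\nabla v\|^2,\\
\ell=\|\nabla\psi\|_4+\|\nabla u\|_4 .
\end{gather*}
Lemma~\ref{lem:id}, with $\varphi=\psi$, $n=u-\frac k2u^2$ and $f=c^2\Delta\psi$, shows that $E=\frac12\io w(q^2+\tau b|\nabla v|^2)$ satisfies
\begin{equation}\label{I1}
\begin{aligned}
E'+b\io w\alpha|\nabla v|^2={}&kb\io wv\,\nabla u\cdot\nabla v+\frac\sigma b\io wu\,(q^2+\tau b|\nabla v|^2)\\
&+\io wq\,(c^2\Delta u+2\sigma|\nabla u|^2).
\end{aligned}
\end{equation}
Testing \eqref{sys} with $v$ gives a second identity,
\begin{equation}\label{I2}
\frac12\ddt\left(\tau\|v\|^2\right)+\io\alpha v^2=(q,v).
\end{equation}

\subsection{Solutions of arbitrary size}
For $R\ge1$ we consider the condition
\begin{equation}\label{H}\tag{$H_R$}
\ell\le R\quad\text{and}\quad\alpha\ge1/R .
\end{equation}

\begin{proposition}\label{prop:tame}
If a solution satisfies \eqref{H} on $[0,T]$, then, with $C=C(R)$,
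\[
\cE(t)+\int_0^t\cD\le Ce^{Ct}\cE(0)\qquad(0\le t\le T).
\]
\end{proposition}

\begin{proof}
Since $\|\nabla\psi\cdot\nabla u\|\le R\|\nabla\psi\|_4$, we have
\begin{equation}\label{qeq}
\|q-b\Delta u\|\le C\|\Delta\psi\|.
\end{equation}
Hence $E+\|\Delta\psi\|^2$ is equivalent to $\cE$. The last two integrals in \eqref{I1} are at most $C\cE$, because $\|\nabla u\|_4^2\le CR\|\Delta u\|$. By \eqref{GN1}, the first term on the right is at most $C\|v\|^{1/4}\|\nabla v\|^{7/4}$. Young's inequality yields, for some $\nu>0$,
\[
E'+\nu\|\nabla v\|^2\le C_1\|v\|^2+C\cE .
\]
From \eqref{I2} we get
\begin{equation}\label{vineq}
\ddt\left(\tau\|v\|^2\right)+\frac1R\|v\|^2\le R\|q\|^2 .
\end{equation}
Therefore $F=E+\|\Delta\psi\|^2+C_1R\tau\|v\|^2$ is equivalent to $\cE$ and satisfies $F'+\nu\|\nabla v\|^2\le CF$. Gronwall's inequality concludes the proof.
\end{proof}

\subsection{Solutions that are small in the lower-order norm}
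To obtain decay, we add to $E$ cross terms of the kind used for the linear equation \cite{KLM,BCL}.

\begin{proposition}\label{prop:decay}
There are $\rho\in(0,1]$ and $\omega,C_*>0$ with the following property. If a solution satisfies $\ell\le\rho$ on $[0,T]$, then $\alpha\ge\frac12$ and
\begin{equation}\label{decay}
e^{2\omega t}\cE(t)+\int_0^te^{2\omega s}\cD(s)\,ds\le C_*\cE(0)\qquad(0\le t\le T).
\end{equation}
\end{proposition}

\begin{proof}
We have $|w-1|+|\alpha-1|\le C\rho$ and $\cE\le C\cD$. Let $K=\tau(\nabla v,\nabla u)+\frac12\|\nabla u\|^2$. From \eqref{I1}, \eqref{sys} and the definition of $q$,
\begin{align*}
E'&=-b\|\nabla v\|^2+c^2(q,\Delta u)+O(\rho\cD),\\
K'&=\tau\|\nabla v\|^2-(\tau v_t+v,\Delta u)=\tau\|\nabla v\|^2-(q,\Delta u)+O(\rho\cD),\\
(q,\Delta u)&=b\|\Delta u\|^2+\frac{c^2}2\ddt\|\Delta\psi\|^2+O(\rho\cD),\\
\frac12\ddt\|p\|^2&=-c^2b\|\Delta\psi\|^2+c^2(m,\Delta\psi)+O(\rho\cD).
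\end{align*}
We set $\varepsilon=\delta/(2\bar\tau)$, so that $b-\tau(c^2+\varepsilon)\ge\delta/2$. For $\eta\in(0,1]$ we define
\[
\Lambda=E+(c^2+\varepsilon)K+\frac{\varepsilon c^2}2\|\Delta\psi\|^2+\frac\eta2\|p\|^2 .
\]
Since $\|m\|\le C(\|\nabla v\|+\|\Delta u\|)$, the four identities give
\[
\Lambda'\le-\frac\delta2\|\nabla v\|^2-\varepsilon\delta\|\Delta u\|^2-\frac{\eta c^2\delta}2\|\Delta\psi\|^2+C\eta\left(\|\nabla v\|^2+\|\Delta u\|^2\right)+C\rho\cD .
\]
Choosing first $\eta$ and then $\rho$ small, we obtain $\Lambda'+2\nu\cD\le0$ for some $\nu>0$.

Clearly $\Lambda\le C\cE$. Conversely, $K\ge-\frac{\tau^2}2\|\nabla v\|^2$, so for small $\rho$
\[
\Lambda\ge\frac14\|q\|^2+\frac{\tau\delta}8\|\nabla v\|^2+\frac{\varepsilon c^2}2\|\Delta\psi\|^2\ge C^{-1}\cE
\]
by \eqref{qeq}. For small $\omega$ we thus have $\Lambda'+2\omega\Lambda+\nu\cD\le0$, which implies \eqref{decay}.
\end{proof}

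\subsection{Estimates for the difference of two solutions}
Let $\psi$ solve the equation with $\tau\in[0,\bar\tau]$, and let $\bar\psi$ solve it with $\tau=0$. Bars mark the quantities that belong to $\bar\psi$, and hats mark differences, such as $\hat\psi=\psi-\bar\psi$. With $\theta=(\alpha+\bar\alpha)/2$,
\begin{align}
\hat m&=\theta\hat u+\tau v,\label{mhat}\\
\hat p&=\delta\Delta\hat\psi+\sigma\nabla(\psi+\bar\psi)\cdot\nabla\hat\psi+\tau c^2\Delta\psi-\hat m,\label{phat}\\
\hat q&=\delta\Delta\hat u+c^2\Delta\hat\psi+\tau c^2\Delta u+2\sigma(\nabla\hat\psi\cdot\nabla u+\nabla\bar\psi\cdot\nabla\hat u).\label{qhat}
\end{align}
We measure the difference by
\[
Y=\|\hat m\|^2+\|\nabla\hat\psi\|^2+\|\hat p\|^2 .
\]
With this choice, the term $\tau\psi_{ttt}$ never has to be estimated.

\begin{proposition}\label{prop:diff}
(i) If both solutions satisfy \eqref{H} on $[0,T]$, then, with $C=C(R)$,
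\begin{gather}
\|\Delta\hat\psi\|^2+\|\hat u\|^2\le CY+C\tau^2\left(\|\Delta\psi\|^2+\|v\|^2\right),\label{Ycontrol}\\
Y(t)+\int_0^t\|\nabla\hat u\|^2\le Ce^{Ct}\Big(Y(0)+\tau^2\int_0^t\cD\Big).\label{Ylocal}
\end{gather}
(ii) The constants $\rho,\omega$ of Proposition~\ref{prop:decay} can be decreased so that $\ell,\bar\ell\le\rho$ on $[0,T]$ implies
\begin{equation}\label{Yglobal}
e^{2\omega t}Y(t)+\int_0^t\|\nabla\hat u\|^2\le C\Big(Y(0)+\tau^2\int_0^te^{2\omega s}\cD(s)\,ds\Big).
\end{equation}
\end{proposition}

\begin{proof}
We test $\hat m_t=\hat q$ with $\hat m$, and $\hat p_t=-c^2\Delta\hat\psi$ with $\hat p$:
\begin{align}
\frac12\ddt\left(\|\hat m\|^2+c^2\|\nabla\hat\psi\|^2\right)={}&-\delta(\nabla\hat u,\nabla\hat m)-c^2\big(\nabla\hat\psi,\nabla(\hat m-\hat u)\big)+\tau c^2(\Delta u,\hat m)\notag\\
&+2\sigma(\nabla\hat\psi\cdot\nabla u+\nabla\bar\psi\cdot\nabla\hat u,\hat m),\label{D1}\\
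\frac12\ddt\|\hat p\|^2={}&-c^2(\hat p,\Delta\hat\psi).\label{D2}
\end{align}

(i) By \eqref{GN2}, the second term in \eqref{phat} has norm at most $\frac\delta2\|\Delta\hat\psi\|+C\|\nabla\hat\psi\|$. Together with \eqref{mhat} and $\theta\ge1/R$, this proves \eqref{Ycontrol}.

Since $\nabla\hat m=\theta\nabla\hat u+\hat u\nabla\theta+\tau\nabla v$, the right-hand side of \eqref{D1} is at most
\[
-\frac\delta R\|\nabla\hat u\|^2+C\big(\|\nabla\hat u\|+\|\nabla\hat\psi\|\big)\big(\|\hat u\|_4+\|\nabla\hat\psi\|+\tau\sqrt\cD\big)+C\tau\sqrt\cD\,\|\hat m\| .
\]
By \eqref{GN1} and \eqref{mhat}, $\|\hat u\|_4\le\varepsilon\|\nabla\hat u\|+C_\varepsilon(\|\hat m\|+\tau\sqrt\cD)$ for every $\varepsilon>0$. The displayed expression is therefore at most
\[
-\frac\delta{2R}\|\nabla\hat u\|^2+C(Y+\tau^2\cD).
\]
By \eqref{Ycontrol}, the right-hand side of \eqref{D2} is at most $C(Y+\tau^2\cD)$. Gronwall's inequality gives \eqref{Ylocal}.

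(ii) Let $Z=\|\nabla\hat u\|^2+\|\Delta\hat\psi\|^2$. Now $\|\nabla(\hat m-\hat u)\|\le C\rho\|\nabla\hat u\|+\tau\sqrt\cD$ by \eqref{GN1}. The right-hand sides of \eqref{D1} and \eqref{D2} are thus at most
\[
-\delta\|\nabla\hat u\|^2+C\rho Z+C\tau\sqrt{\cD Z}+C\tau^2\cD
\]
and
\[
-\tfrac12c^2\delta\|\Delta\hat\psi\|^2+C\|\nabla\hat u\|^2+C\rho Z+C\tau^2\cD,
\]
respectively. Let $\tilde Y=\|\hat m\|^2+c^2\|\nabla\hat\psi\|^2+\eta\|\hat p\|^2$. Choosing $\eta$ and then $\rho$ small, we get $\tilde Y'+2\nu Z\le C\tau^2\cD$ for some $\nu>0$. By \eqref{mhat} and \eqref{phat}, $\tilde Y\le C(Z+\tau^2\cD)$. Hence $\tilde Y'+2\omega\tilde Y+\nu Z\le C\tau^2\cD$ for small $\omega$, and \eqref{Yglobal} follows.
\end{proof}

From now on $\rho$ and $\omega$ are fixed so that both Propositions~\ref{prop:decay} and~\ref{prop:diff} apply.

\section{Well-posedness of the limiting equation and global solutions}\label{sec:global}

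The uniform estimates also solve the limiting problem in the class that we need.

\begin{theorem}\label{th:zero}
Under condition \eqref{ND}, problem $(P_0)$ has a unique solution $\bar\psi$ on a maximal interval $[0,T_0)$. If $T_0<\infty$, then $\bar\cE(t)+\|1/\bar\alpha(t)\|_{L^\infty}\to\infty$ as $t\nearrow T_0$.
\end{theorem}

\begin{proof}
Uniqueness follows from \eqref{Ylocal} with $\tau=0$. For existence, let $\|\Delta\psi_0\|+\|\Delta\psi_1\|\le r$ and $1-k\psi_1\ge1/r$. We consider the solutions $\psi=\psi^\tau$ with $\psi_2=0$, and choose $R=R(r)$ such that $\ell(0)\le R/2$ and $\alpha(0)\ge2/R$.

On any interval $[0,t_1]\subset[0,1]$ on which \eqref{H} holds, Proposition~\ref{prop:tame} bounds $\psi$ in $\bar X_{t_1}$. In particular $\|\nabla(u(t)-u(s))\|\le C|t-s|^{1/2}$, and \eqref{GN2} gives
\begin{equation}\label{holder}
\|\psi(t)-\psi(s)\|_W+\|u(t)-u(s)\|_W\le C|t-s|^{1/8}.
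\end{equation}
By continuity and Theorem~\ref{th:local}, there is $T=T(r)>0$ such that every $\psi^\tau$ exists and satisfies \eqref{H} on $[0,T]$.

By the Arzel\`a--Ascoli theorem, a sequence $\psi^{\tau_n}$ with $\tau_n\to0$ converges in $C^1W$, and weakly-$\star$ in $W^{1,\infty}D\cap H^2V$, to some $\bar\psi$. The limit attains the data, and $\bar\alpha\ge1/R$. Passing to the limit in $m_t=q$ in the sense of distributions gives $\bar\alpha\bar v=\bar q$. Hence $\bar q\in L^2V$. Also
\[
\bar q_t=\delta\Delta\bar v+2\sigma\nabla\bar\psi\cdot\nabla\bar v+2\sigma|\nabla\bar u|^2+c^2\Delta\bar u\in L^2V^* .
\]
Thus $\bar q\in CL^2$, so that $\bar u\in CD$ and $\bar\psi\in\bar X_T$. The blow-up criterion holds because $T$ depends only on $r$.
\end{proof}

\begin{theorem}\label{th:global}
For every $\bar\tau>0$ there is $\rho_0>0$ with the following property. If $\tau\in[0,\bar\tau]$ and
\[
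\|\Delta\psi_0\|^2+\|\Delta\psi_1\|^2+\tau\|\nabla\psi_2\|^2\le\rho_0^2,
\]
then $T_\tau=\infty$, and the solution satisfies $\ell\le\rho$ and \eqref{decay} for all $t\ge0$.
\end{theorem}

\begin{proof}
We have $\ell\le C_0\sqrt\cE$ for some $C_0$, and $C_*\ge1$. Let $C_0\sqrt{C_*}\rho_0=\rho/2$. As long as $\ell\le\rho$, Proposition~\ref{prop:decay} gives $\ell\le\rho/2$. By continuity this bound holds on $[0,T_\tau)$. The criteria in Theorems~\ref{th:local} and~\ref{th:zero} then give $T_\tau=\infty$.
\end{proof}

For large solutions of the limiting equation we use an exact Lyapunov identity. Let
\[
j(s)=\int_0^se^{2\sigma r/c^2}\,dr,\qquad J(s)=\int_0^s(1-kr)j(r)\,dr .
\]
Since $c^2j'-2\sigma j=c^2$, testing \eqref{classical} with $j(u)$ gives
\begin{equation}\label{lyap}
\ddt\io\Big(J(u)+\frac{c^2}2|\nabla\psi|^2\Big)+\delta\io e^{2\sigma u/c^2}|\nabla u|^2=0 .
\end{equation}
This holds for every $\psi\in\bar X_T$ satisfying \eqref{classical}, whatever the sign of $\alpha$. For $\sigma=0$ it is the usual energy identity.

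\begin{lemma}\label{lem:large}
Let $\psi$ be a global solution of $(P_0)$. If $\sigma=0$, or if $\cE$ is bounded, then $\cE(t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
With $a=c^2/\delta$, the function $y=\delta\Delta\psi-m$ satisfies
\begin{equation}\label{yode}
y_t+ay=-am-2\sigma\nabla\psi\cdot\nabla u .
\end{equation}

\step{Case 1: Bounded energy.}
By \eqref{lyap}, $\int_0^\infty\|\nabla u\|^2<\infty$. Since $ku<1$, we have $\frac12|u|\le|m|\le C|u|$. Thus $\|m\|$ is square integrable. As $m_t=q$ is bounded in $L^2$, it follows that $\|m\|\to0$ and $\|u\|\to0$. By \eqref{GN2}, $u\to0$ in $W$. The right-hand side of \eqref{yode} therefore tends to zero in $L^2$, and so do $y$ and $\Delta\psi$. Hence $\ell\to0$, and Proposition~\ref{prop:decay} applies from some time on.

\step{Case 2: $\sigma=0$.}
Now $J(u)=\frac12u^2-\frac k3u^3\ge0$. By \eqref{lyap}, $\|\nabla\psi\|$ is bounded and $\int_0^\infty\|\nabla u\|^2<\infty$. Testing the equation with $v$ gives
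\[
\io\alpha v^2+\ddt\Big(\frac\delta2\|\nabla u\|^2+c^2(\nabla\psi,\nabla u)\Big)=c^2\|\nabla u\|^2 .
\]
So $\|\nabla u\|$ is bounded and $\|\sqrt\alpha\,v\|$ is square integrable. Then $\|m\|\le C\|\nabla u\|$, and \eqref{yode} shows that $\|\Delta\psi\|$ is square integrable too. We choose times $t_n$ along which $\|\Delta\psi\|+\|\sqrt\alpha\,v\|\to0$. The equation gives
\[
\delta\|\Delta u\|\le c^2\|\Delta\psi\|+C(1+\|\Delta u\|)^{1/2}\|\sqrt\alpha\,v\|,
\]
so $\cE(t_n)\to0$. Theorem~\ref{th:global} concludes the proof.
\end{proof}

\section{Singular limit for vanishing relaxation time}\label{sec:limit}

The lower bound for the error rests on the following rigidity property.

\begin{lemma}\label{lem:rigid}
Let $T>0$ and $\psi_2\in V$, and let $\psi$ solve $(P_0)$ on $[0,T]$. If
\[
\psi_{tt}-c^2\Delta\psi=g:=\psi_2-c^2\Delta\psi_0\quad\text{on }(0,T),
\]
then $\psi_0=\psi_1=\psi_2=0$.
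\end{lemma}

\begin{proof}
The hypothesis and the equation give
\begin{equation}\label{two}
v=c^2\Delta\psi+g,\qquad L_\psi u+kvu=g .
\end{equation}
By the first identity, $u$ solves the Dirichlet problem for $u_{tt}=c^2\Delta u$ with data $(\psi_1,\psi_2)$. We extend $(u,v)$ to $t\in\R$ by the wave group, which is bounded on $D\times V$, and put $\psi=\psi_0+\int_0^tu$.

We claim that this extension is real analytic in time. Fix $t_0\in(0,T)$. By \eqref{GN2}, for $f\in D$ and $\varepsilon>0$,
\[
\|2\sigma\nabla\psi(t_0)\cdot\nabla f+kv(t_0)f\|\le C\|f\|_W\le\varepsilon\|\Delta f\|+C_\varepsilon\|f\| .
\]
A Neumann series shows that $L_{\psi(t_0)}+kv(t_0)-\lambda:D\to L^2$ is invertible for large $\lambda$. This operator depends affinely and continuously on $(\psi,v)\in D\times L^2$. Hence
\[
S(\psi,u,v)=(L_\psi+kv-\lambda)^{-1}(g-\lambda u)
\]
is a real analytic map into $D$, defined near $(\psi,u,v)(t_0)$ in $D\times L^2\times L^2$. By \eqref{two}, $u=S(\psi,u,v)$ for $t$ near $t_0$. So
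\[
(\psi,u,v)_t=\big(S(\psi,u,v),\ v,\ c^2\Delta S(\psi,u,v)\big)
\]
is an ordinary differential equation in $D\times L^2\times L^2$ with analytic right-hand side. Its solutions are analytic. Therefore $\psi$, and with it $u=\psi_t$ and $v=\psi_{tt}$, is analytic near $t_0$ with values in $D$. The group property transports the analyticity of $(u,v)$ in $D\times V$ to every $t\in\R$, which proves the claim.

It follows that both identities in \eqref{two} hold on $\R$. Thus $\psi$ satisfies \eqref{classical} for all times, and $\psi$ and $u$ are bounded in $D$. By \eqref{lyap}, $\int_0^\infty\|\nabla u\|^2<\infty$. Each coefficient of $u$ in the Dirichlet eigenbasis is periodic in time, so $u=0$. Then $v=0$, and \eqref{two} gives $g=0$ and $\psi=0$.
\end{proof}

\begin{theorem}\label{th:limit}
Let $(\psi_0,\psi_1,\psi_2)\in D\times D\times V$ satisfy \eqref{ND}, and let $\bar\psi$ be the solution of $(P_0)$, with lifespan $T_0$. Let $I$ be either
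\begin{itemize}
\item an interval $[0,T]$ with $0<T<T_0$, or
\item the half-line $[0,\infty)$, provided that $T_0=\infty$ and, if $\sigma\ne0$, that $(\bar\psi,\bar\psi_t)$ is bounded in $D\times D$.
\end{itemize}
Then there are $\tau_0,C>0$ such that $\psi^\tau$ exists on $I$ for $0<\tau\le\tau_0$, and $\hat\psi=\psi^\tau-\bar\psi$ has the following properties.
\begin{itemize}
\item[(a)] As $\tau\to0$,
\[
\sup_I\left(\|\Delta\hat\psi\|+\|\Delta\hat\psi_t\|+\sqrt\tau\,\|\nabla\psi^\tau_{tt}\|\right)+\|\hat\psi_{tt}\|_{L^2(I;V)}+\|\tau\psi^\tau_{ttt}\|_{L^2(I;L^2)}\to0 .
\]
\item[(b)] With $\omega>0$ independent of the data,
\[
\sup_{t\in I}e^{\omega t}\left(\|\Delta\hat\psi(t)\|+\|\hat\psi_t(t)\|\right)+\|\hat\psi_t\|_{L^2(I;V)}\le C\tau .
\]
\item[(c)] Unless $\psi_0=\psi_1=\psi_2=0$, we have $\|\hat\psi\|_{L^2(I;L^2)}\ge\tau/C$.
\item[(d)] If $\partial\Omega$ is of class $C^3$ and $\psi_0\in H^3(\Omega)$, then $\psi^\tau$ and $\bar\psi$ are bounded and continuous on $I$ with values in $H^3(\Omega)$, and $\sup_I\|\hat\psi\|_{H^3}\to0$.
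\end{itemize}
\end{theorem}

\begin{proof}
We take $\bar\tau=1$, write $\psi=\psi^\tau$, and use the notation of Section~\ref{sec:est}. In the first two steps, $I=[0,T]$.

\step{Step 1: Lifespan and rate of convergence.}
Choose $R$ such that $\bar\ell\le R/2$ and $\bar\alpha\ge2/R$ on $[0,T]$. Let $t_\tau>0$ be the supremum of all $t<\min\{T,T_\tau\}$ such that $\psi$ satisfies \eqref{H} on $[0,t]$. By Proposition~\ref{prop:tame} and \eqref{vineq},
\begin{equation}\label{unif}
\cE(t)+\|v(t)\|^2+\int_0^t\cD\le C\qquad(t<t_\tau).
\end{equation}
In particular $t_\tau<T_\tau$, by Theorem~\ref{th:local}. Since
\begin{equation}\label{init}
\hat\psi(0)=0,\qquad\hat m(0)=\tau\psi_2,\qquad\hat p(0)=\tau(c^2\Delta\psi_0-\psi_2),
\end{equation}
Proposition~\ref{prop:diff}(i) gives
\begin{equation}\label{rate}
Y(t)+\|\Delta\hat\psi(t)\|^2+\|\hat u(t)\|^2+\int_0^t\|\nabla\hat u\|^2\le C\tau^2\qquad(t\le t_\tau).
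\end{equation}
Interpolating with \eqref{unif} by means of \eqref{GN2}, we find $\|\hat\psi\|_W+\|\hat u\|_W\le C\tau^{1/8}$. For small $\tau$ it follows that $\ell\le3R/4$ and $\alpha\ge3/(2R)$ on $[0,t_\tau]$. By continuity, $t_\tau=T$. This proves that $T_\tau>T$ and that (b) holds.

\step{Step 2: Strong convergence.}
By Step 1, $\psi\to\bar\psi$ in $CD$ and $u\to\bar u$ in $CW$. Hence $u$, $\alpha$ and $w$ converge uniformly. By \eqref{unif}, $v\rightharpoonup\bar v$ in $L^2V$. By \eqref{qhat}, $\hat q-\delta\Delta\hat u\to0$ in $CL^2$. Thus $\hat q$ is bounded in $CL^2$ and tends to zero in $CV^*$. Integrating \eqref{I2}, we obtain
\[
\int_0^T\!\!\io\alpha v^2\le\frac\tau2\|\psi_2\|^2+\int_0^T(q,v)\longrightarrow\int_0^T(\bar q,\bar v)=\int_0^T\!\!\io\bar\alpha\bar v^2 .
\]
Together with the weak convergence, this gives $v\to\bar v$ in $L^2L^2$. By \eqref{GN1}, the convergence holds in $L^2L^4$.

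We now write $c^2\Delta u+2\sigma|\nabla u|^2=\frac{c^2}bq+G$, where
\[
G=2\sigma|\nabla u|^2-\frac{c^2}b\left(c^2\Delta\psi+2\sigma\nabla\psi\cdot\nabla u\right)\to\bar G\quad\text{in }CL^2 .
\]
Identity \eqref{I1} becomes
\begin{equation}\label{I1int}
\begin{aligned}
E(t)+b\int_0^t\!\!\io w\alpha|\nabla v|^2=E(0)&+\int_0^t\!\!\io w\Big(\frac{c^2+\sigma u}b\,q^2+\sigma\tau u|\nabla v|^2\Big)\\
&+\int_0^t\!\!\io\big(wG\,q+kb\,wv\nabla u\cdot\nabla v\big).
\end{aligned}
\end{equation}
The same identity holds for $\bar\psi$ with $\tau=0$ and $b=\delta$. We compare the two term by term. Below, $o(1)$ is uniform in $t\in[0,T]$.

For fixed $g\in CL^2$ we have $(\hat q(t),g(t))=o(1)$, because $CV$ is dense in $CL^2$. Moreover, if $f_\tau\rightharpoonup f$ and $g_\tau\to g$ in $L^2L^2$, then $\int_0^t(f_\tau,g_\tau)=\int_0^t(f,g)+o(1)$, because the functions $\mathbf 1_{[0,t]}g$ form a compact subset of $L^2L^2$. The factors $wG$ and $wv\nabla u$ converge strongly in $L^2L^2$. So the last integral in \eqref{I1int} differs from its counterpart by $o(1)$, and so does $E(0)$. For any continuous weights $\beta\to\bar\beta$ that converge uniformly, the same two facts give
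\begin{align*}
\io(\beta q^2-\bar\beta\bar q^2)&=\io\beta\hat q^2+o(1),\\
\int_0^t\!\!\io\left(\beta|\nabla v|^2-\bar\beta|\nabla\bar v|^2\right)&=\int_0^t\!\!\io\beta|\nabla\hat v|^2+o(1).
\end{align*}
Subtracting the two identities, we find that $\mathcal R=\|\hat q\|^2+\tau\|\nabla v\|^2$ satisfies
\[
\mathcal R(t)+\int_0^t\|\nabla\hat v\|^2\le C\int_0^t\mathcal R+o(1).
\]
By Gronwall's inequality, the left-hand side tends to zero uniformly. Hence $\Delta\hat u\to0$ in $CL^2$, and
\[
\tau\psi_{ttt}=q-\alpha v\to\bar q-\bar\alpha\bar v=0\quad\text{in }L^2L^2 .
\]
This proves (a).

\step{Step 3: The half-line.}
By Lemma~\ref{lem:large}, $\bar\cE(T_1)<\rho_0^2$ for some $T_1>0$. Step 2 gives $\cE(T_1)\to\bar\cE(T_1)$. For small $\tau$, Theorem~\ref{th:global} therefore applies to both solutions from time $T_1$ on. So $T_\tau=\infty$, we have $\ell,\bar\ell\le\rho$ on $[T_1,\infty)$, and
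\begin{equation}\label{tails}
\sup_{t\ge0}e^{2\omega t}(\cE+\bar\cE)+\int_0^\infty e^{2\omega t}(\cD+\bar\cD)\,dt\le C .
\end{equation}
Since $\|\tau\psi_{ttt}\|^2\le C\cD$, the contribution of large times to (a) is small uniformly in $\tau$. Thus (a) follows from Step 2.

For $t\ge T_1$, inequality \eqref{vineq} holds with $R=2$. So $z=e^{2\omega t}\|v\|^2$ satisfies $\tau z'+(\frac12-2\omega\tau)z\le C$, and $z$ is uniformly bounded for small $\tau$. We apply \eqref{Yglobal} from time $T_1$, where $Y(T_1)\le C\tau^2$ by \eqref{rate}. With \eqref{tails} and \eqref{Ycontrol}, this gives (b).

\step{Step 4: The lower bound.}
It suffices to treat $I=[0,T]$. Suppose that $\hat\psi/\tau\to0$ in $L^2L^2$ along a sequence $\tau\to0$. By (b), $\hat\psi/\tau\rightharpoonup0$ in $L^2D$ and $\hat u/\tau\rightharpoonup0$ in $L^2L^2$. By \eqref{mhat} and \eqref{phat}, it follows that
\[
\hat p/\tau\rightharpoonup c^2\Delta\bar\psi-\bar v\quad\text{in }L^2L^2 .
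\]
On the other hand, $\hat p(t)=\hat p(0)-c^2\int_0^t\Delta\hat\psi$. By \eqref{init}, the same limit equals $c^2\Delta\psi_0-\psi_2$. Lemma~\ref{lem:rigid} shows that the data vanish, which proves (c).

\step{Step 5: Higher regularity in space.}
Let $a=c^2/b$ and $n=m-\sigma|\nabla\psi|^2$. Then $b\Delta\psi=p+n$ and $p_t=-a(p+n)$. Hence, also for $\tau=0$,
\begin{equation}\label{H3}
b\Delta\psi(t)=n(t)+e^{-at}p(0)-a\int_0^te^{-a(t-s)}n(s)\,ds .
\end{equation}
All convergences in this step are in spaces of bounded continuous functions on $I$. We have $p(0)\to\bar p(0)$ in $H^1$. By (a), $m\to\bar m$ in $H^1$ and $|\nabla\psi|^2\to|\nabla\bar\psi|^2$ in $L^3$. By \eqref{H3} and elliptic regularity, $\psi\to\bar\psi$ in $W^{2,3}$. As $\nabla\psi$ converges in $L^6$, the function $|\nabla\psi|^2$ then converges in $H^1$. A second application of \eqref{H3} gives (d).
\end{proof}

\begin{remark}[On the time interval]
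For $\sigma\ne0$, boundedness of $(\bar\psi,\bar\psi_t)$ is necessary for the family $\psi^\tau$ to be uniformly bounded on $[0,\infty)$. We do not know whether every global solution of the Kuznetsov equation is bounded. If $T_0<\infty$, the theorem gives $\liminf_{\tau\to0}T_\tau\ge T_0$, and we make no claim about the reverse inequality.
\end{remark}

\subsection{Comparison to the convergence results in the literature}
Parts (a) and (d) give strong convergence in the spaces $\bar X^W$ and $\bar X^K$ of Ref.~\cite{KN}, and they show that $\tau\psi^\tau_{ttt}\to0$ in $L^2L^2$. This answers the question raised in Section~7 of that work for both nonlinearities. For small data, Theorem~\ref{th:global} shows that $I=[0,\infty)$ is always admissible. Parts (b) and (c) show that the error in $C([0,T];H^1)$, which is computed numerically in Ref.~\cite{KN}, is asymptotically of order exactly $\tau$.

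The results of Refs.~\cite{BCL,Nik} on the pressure form concern a different initial value problem, in which $\psi_{tt}(0)$ is also prescribed for the limiting equation. Uniform convergence of $\psi^\tau_{tt}$ is then possible, and it is proved in Ref.~\cite{BCL}. Here $\psi_2\ne\bar\psi_{tt}(0)$ in general. There is then an initial layer, and the $L^2$ norm in time of $\hat\psi_{tt}$ in (a) cannot be replaced by a supremum.

\section{Breakdown of the limit without the non-degeneracy condition}\label{sec:sharp}

We finally consider data for which the open set $\Omega_-=\{x\in\Omega:1-k\psi_1(x)<0\}$ is not empty. We set
\[
\lambda=k\psi_1-1,\qquad q_0=c^2\Delta\psi_0+\delta\Delta\psi_1+2\sigma\nabla\psi_0\cdot\nabla\psi_1,\qquad\mathfrak d=q_0+\lambda\psi_2 .
\]
The function $\mathfrak d\in L^2$ measures the failure of the data to satisfy \eqref{classical} at $t=0$.

\begin{theorem}\label{th:sharp}
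(i) Suppose that $\mathfrak d$ does not vanish almost everywhere in $\Omega_-$. Then there is no $T>0$ and no sequence $\tau_n\to0$ such that the solutions $\psi^{\tau_n}$ exist on $[0,T]$ and are bounded in $\bar X_T$.

(ii) Suppose that $k\sigma\ge0$ and that $\Sigma=\Omega_-\cap\{k\mathfrak d>0\}$ has positive measure. Let $\lambda_*=\operatorname{ess\,sup}_\Sigma\lambda$. Then
\[
\limsup_{\tau\to0}\frac{T_\tau}{\tau\log(1/\tau)}\le\frac1{\lambda_*}.
\]
\end{theorem}

\begin{proof}
(i) Suppose that such a sequence exists, and drop the index $n$. Then $q$ is bounded in $CL^2$ and \eqref{holder} holds. Fix $\mu>0$. There is $t_1\in(0,T]$, independent of $\tau$, such that $\alpha\le-\mu$ on $\{\lambda\ge2\mu\}\times[0,t_1]$. Choose $t_\tau\in[t_1/2,t_1]$ with $\|v(t_\tau)\|\le C$. With $A(t)=\tau^{-1}\int_0^t\alpha$, the equation $\tau v_t+\alpha v=q$ gives
\[
\psi_2=e^{A(t_\tau)}v(t_\tau)-\int_0^{t_\tau/\tau}e^{A(\tau s)}q(\tau s)\,ds .
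\]
On $\{\lambda\ge2\mu\}$, the first term tends to zero in $L^2$, and $e^{A(\tau s)}\le e^{-\mu s}$. For fixed $s$, we have $A(\tau s)\to-\lambda s$ uniformly and $q(\tau s)\rightharpoonup q_0$ in $L^2$. After pairing with an $L^2$ function, dominated convergence gives $\psi_2=-q_0/\lambda$ on $\{\lambda\ge2\mu\}$. As $\mu$ is arbitrary, $\mathfrak d=0$ in $\Omega_-$, a contradiction.

(ii) We use the test function method \cite{MP}, with a weight adapted to the local growth rate $\lambda(x)/\tau$. By the symmetry $(\psi,k,\sigma)\mapsto(-\psi,-k,-\sigma)$, we may assume that $k>0$ and $\sigma\ge0$.

Let $0<\lambda_1<\lambda_0<\lambda_*$. The set $\Sigma\cap\{\lambda>\lambda_0\}$ contains a Lebesgue point of $\mathfrak d$. Rescaling a bump function at this point, we find $\zeta\in C_c^\infty(\Omega)$ such that
\[
0\le\zeta\le1,\qquad\lambda\ge\lambda_0\ \text{ on }\operatorname{supp}\zeta,\qquad\kappa:=\io\zeta^4\lambda^{-2}\mathfrak d>0 .
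\]
Suppose that $T_\tau>T:=\lambda_1^{-1}\tau\log(1/\tau)$ along a sequence $\tau\to0$.

Let $y=u-\psi_1$, and let $\cI f(t)=\int_0^tf$ and $\cI^*f(t)=\int_t^Tf$. We integrate $m_t=q$ in time and use $|\nabla\psi|^2-|\nabla\psi_0|^2\ge2\nabla\psi_0\cdot\nabla(\psi-\psi_0)$ and $\psi-\psi_0=t\psi_1+\cI y$. This gives
\begin{equation}\label{convex}
\tau y_t-\lambda y-L_{\psi_0}\cI y-c^2\Delta\cI^2y-\tfrac k2y^2\ \ge\ \tau\psi_2+tq_0+c^2\big(\tau t+\tfrac12t^2\big)\Delta\psi_1 .
\end{equation}
We multiply by
\[
\Phi(x,t)=\zeta(x)^4\vartheta(t)^2e^{-\lambda(x)t/\tau},\qquad\vartheta(t)=\min\{1,(T-t)/\tau\},
\]
and integrate over $\Omega\times(0,T)$. Since $T/\tau\to\infty$, the substitution $t=\tau s$ shows that the right-hand side contributes
\[
\tau^2\io\zeta^4\Big(\frac{\psi_2}\lambda+\frac{q_0}{\lambda^2}\Big)+o(\tau^2)=\tau^2(\kappa+o(1)).
\]
As $y(0)=0$ and $\Phi(T)=0$, the left-hand side contributes $\int_0^T\!\io(y\Theta-\frac k2y^2\Phi)$, where
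\[
\Theta=-\tau\Phi_t-\lambda\Phi-\cI^*\big(b\Delta\Phi-2\sigma\operatorname{div}(\Phi\nabla\psi_0)\big)-c^2(\cI^*)^2\Delta\Phi .
\]
The first two terms add up to $2\zeta^4\vartheta e^{-\lambda t/\tau}\mathbf 1_{\{t>T-\tau\}}$. With $h=1+\sum_{i=0}^1(|\nabla\psi_i|^2+|\Delta\psi_i|)\in L^2$, we have
\[
|\Delta\Phi|+|\operatorname{div}(\Phi\nabla\psi_0)|\le Ch\,\zeta^2\vartheta^2(1+t/\tau)^2e^{-\lambda t/\tau}.
\]
Since $\vartheta$ is nonincreasing and $\lambda\ge\lambda_0$, each application of $\cI^*$ multiplies this bound by at most $C\tau$. Therefore
\[
|\Theta|\le C\sqrt\Phi\,e^{-\lambda_0t/(2\tau)}\left(\mathbf 1_{\{t>T-\tau\}}+\tau h\,(1+t/\tau)^2\right).
\]
By Young's inequality,
\[
\int_0^T\!\!\io\big(y\Theta-\tfrac k2y^2\Phi\big)\le C\tau e^{-\lambda_0T/\tau}+C\tau^3=C\tau^{1+\lambda_0/\lambda_1}+C\tau^3=o(\tau^2).
\]
This contradicts $\kappa>0$. Hence $T_\tau\le\lambda_1^{-1}\tau\log(1/\tau)$ for small $\tau$, and we let $\lambda_1\nearrow\lambda_*$.
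\end{proof}

\begin{remark}[On the non-degeneracy condition]
For given $\psi_0$ and $\psi_1$, the equation $\mathfrak d=0$ determines $\psi_2$ on the open set $\Omega_-$. The data $\psi_2$ not covered by (i) therefore lie in a closed affine subspace of $V$ of infinite codimension. Thus $\max k\psi_1=1$ is the threshold for the singular limit: below it the limit holds for all data, and above it the limit generically fails. Data exactly at the threshold are not treated here.
\end{remark}

\end{document}
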